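\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsthm, amsmath, amssymb}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\tw}{\mathbf{tw}}
\DeclareMathOperator{\lip}{\mathbf{lip}}

\title{Long induced paths in topological minor-closed classes:\\a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Hilaire and Raymond proved that, in any non-trivial graph class closed under topological minors, a path of order $n$ forces an induced path of order $(\log n)^d$, where $d>0$ depends on the class. We give a self-contained proof of this theorem in about a page. It rests on one greedy procedure, which also yields the following stronger results:
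\begin{itemize}
\item if a graph has a path of order $n$ and no subdivision of $K_{2r}$, then it has an induced path of order at least $\frac14(\log n)^{1/r}$, and this exponent is asymptotically optimal as $r$ grows;
\item bounds that are tight up to a constant factor for graphs of treewidth at most $k$ and for $K_t$-minor-free graphs, for all $k\geq 2$ and $t\geq 4$.
\end{itemize}
\end{abstract}

\section{Introduction}\label{sec:intro}

A graph can have a long path and only very short induced paths, as cliques and bicliques do. Given a graph class $\mathcal{G}$, one may therefore ask which functions $f$ have the following property.
\begin{enumerate}
\item[$(\star)$] \textit{Whenever a graph of $\mathcal{G}$ contains a path on $n$ vertices, it contains an induced path on at least $f(n)$ vertices.}
\end{enumerate}
Galvin, Rival, and Sands~\cite{GRS} found an unbounded such function for every class that excludes a biclique as a subgraph. In this generality the answer is now known to be $(\log\log n)^{1+o(1)}$~\cite{HMST,CDR}, and it is no larger for 2-degenerate graphs.

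More structured classes have much longer induced paths. The best function is $\Theta(\log n)$ for outerplanar graphs~\cite{AV,ELM}. For graphs on a fixed surface, Esperet, Lemoine, and Maffray~\cite{ELM} proved $(\star)$ with $f(n)=\Omega(\sqrt{\log n})$, and Duron and Jacob~\cite{DJ} later obtained the optimal $\Theta(\log n/\log\log n)$. Our subject is the following general theorem of Hilaire and Raymond. A class is \emph{non-trivial} if some graph does not belong to it.

\begin{restatable}[{\cite[Theorem~1.7]{HR}}]{theorem}{thmmain}\label{th:main}
Let $\mathcal{G}$ be a non-trivial graph class closed under topological minors. Then $\mathcal{G}$ satisfies $(\star)$ with $f(n)=(\log n)^d$ for some $d\in(0,1)$.
\end{restatable}

The original proof starts with a polynomial bound for graphs of bounded pathwidth, from which the next statement is derived.

\begin{theorem}[{\cite[Theorem~1.6]{HR}}]\label{th:hrtw}
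Graphs of treewidth less than $k$ satisfy $(\star)$ with $f(n)=\frac14(\log n)^{1/k}$.
\end{theorem}

It then treats surfaces, vortices, apex vertices, bounded degree and tree decompositions of bounded adhesion in turn, and concludes with the structure theorem of Grohe and Marx~\cite{GM}.

Duron, Esperet, and Raymond showed how to avoid structure theorems by forbidding ordered patterns along the path. In~\cite{DER1} they give a simple argument for $K_t$-minor-free graphs, with $d=\Omega(1/t^2)$, which does not cover topological minors. In~\cite{DER2} they prove all of Theorem~\ref{th:main}, with $d=\Omega(1/(t\log^2 t))$ when subdivisions of $K_t$ are excluded, as a consequence of a theorem on ordered star forests. This is the simplest earlier proof that we know of. It is an induction on three parameters with three possible outcomes, governed by a system of auxiliary functions and inequalities between them.

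\subsection{Our contribution}

We prove Theorem~\ref{th:main} from first principles, in the following explicit form.

\begin{restatable}{theorem}{thmtopo}\label{th:topo}
Let $r\geq 1$ be an integer. If a graph $G$ has a path of order $n$ and contains no subdivision of $K_{2r}$, then $G$ has an induced path of order at least $\frac14(\log n)^{1/r}$.
\end{restatable}

The idea is to cut a stretch of the path into pieces and to watch two vertices, one on each side of the stretch. If one of them has no neighbor in some piece, we move it towards that piece and start again inside the piece. Each of the two vertices traces an induced path, so the process soon stops, and then both have a neighbor in every piece. After $r$ rounds we have $2r$ such vertices, and we link them pairwise through the pieces.

Building an induced path by stepping into a gap between the neighbors of its last vertex is a known device, see~\cite[Section~3]{DER2} and, for the bounded degree argument that it extends, \cite[Lemma~6.3]{NO}. Assembling a subdivision from stars with leaves on the path also comes from~\cite{DER2}, and several induced paths are grown simultaneously in~\cite[Theorem~2.2]{ELM}. Our simplification is to measure a stretch by the number of pieces of the previous round that it contains, and not by its number of vertices. Each new piece is then a union of old ones, so the vertices found earlier keep their property for free, and no control on distances along the path is needed.

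The same procedure gives tight bounds when a clique is excluded as a minor. Hilaire and Raymond asked for such bounds in the case of treewidth~\cite[Section~6]{HR}. (Their analogous question for pathwidth, a parameter that plays no role here, was answered in~\cite{HIM}.)

\begin{theorem}\label{th:tight}
Fix an integer $r\geq 1$. The largest function that satisfies $(\star)$ is
\begin{enumerate}
\item $\Theta\big((\log n)^{1/r}\big)$ for graphs of treewidth at most $2r$, and also for $K_{2r+2}$-minor-free graphs;
\item $\Theta\big((\log n/\log\log n)^{1/r}\big)$ for graphs of treewidth at most $2r+1$, and also for $K_{2r+3}$-minor-free graphs.
\end{enumerate}
\end{theorem}

The upper-bound in the first item is due to Esperet et al.~\cite{ELM}.\footnote{It is often quoted as $O((\log n)^{2/(k-1)})$ for treewidth less than $k$. The second item shows that this formula has to be read with $k$ odd.} For $r=1$, the lower-bound in the first item is known~\cite{ELM,DER1}, and the one in the second item contains the planar case of~\cite{DJ}. For $r\geq 2$ both lower-bounds appear to be new.

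\subsection{Consequences of our results}

\paragraph{Graphs of bounded treewidth.}
A graph of treewidth less than $k$ has no $K_{k+1}$ minor, hence no subdivision of $K_{2k}$. So Theorem~\ref{th:topo} with $r=k$ gives Theorem~\ref{th:hrtw}, with the same constant. One may even take $r=\lceil (k+1)/2\rceil$.

\paragraph{Graphs with restricted torsos.}
Hilaire and Raymond also give a polylogarithmic bound for graphs with a tree decomposition in which every torso is $(k,k,k,k)$-almost embeddable, or has maximum degree at most $k$ after deleting at most $k$ vertices~\cite[Theorem~5.10]{HR}. This too follows from Theorem~\ref{th:topo}, because these graphs exclude a topological minor. We recall the standard argument.

For some $t$ depending only on $k$, no torso contains a subdivision of $K_t$. Indeed, torsos of the first kind have clique minors of bounded order~\cite{JW}, and those of the second kind have at most $k$ vertices of degree more than $2k$. Adhesion sets are cliques of the torsos, so they have fewer than $t$ vertices. Suppose that the graph contains a subdivision of $K_{t+1}$. Any two branch vertices are joined by $t$ internally disjoint paths, so no adhesion set separates them, and they share a bag. By the Helly property of subtrees, one bag contains all branch vertices. Replacing each excursion of the subdivision outside this bag with an edge of the torso gives a subdivision of $K_{t+1}$ in the torso, a contradiction.

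\subsection{Organization of the paper}

Section~\ref{sec:prelim} introduces the only notion that we need. Section~\ref{sec:topo} contains the complete proofs of Theorems~\ref{th:topo} and~\ref{th:main}. Theorem~\ref{th:tight} is proved in Section~\ref{sec:minor}, and Section~\ref{sec:open} lists the remaining gaps.

\section{Preliminaries}\label{sec:prelim}

All logarithms have base 2, and all graphs are finite and simple. The \emph{order} $|G|$ of a graph is its number of vertices. We write $\tw(G)$ for the treewidth of $G$ and $\lip(G)$ for the maximum order of an induced path of $G$. A graph $H$ is a \emph{topological minor} of $G$ if some subgraph of $G$ is a subdivision of $H$.

\paragraph{Fans.}
Let $P$ be a path of a graph $G$. We order the vertices of $P$ from one end to the other. An \emph{interval} is the vertex set of a non-empty subpath of $P$. An \emph{$(a,s)$-fan} consists of
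\begin{itemize}
\item an interval, the \emph{base}, partitioned into $s$ intervals, the \emph{blocks}; and
\item $a$ vertices outside the base, the \emph{hubs}, each of which has a neighbor in every block.
\end{itemize}
For instance, any $s$ consecutive vertices of $P$ form a $(0,s)$-fan.

\section{Induced paths in graphs excluding a topological minor}\label{sec:topo}

In this section $G$ is a graph, $P$ is a path of order $n$ in $G$, and $\ell=\lip(G)$.

\subsection{Gaining two hubs}

\begin{lemma}\label{lem:key}
Let $a\geq 0$ and $s\geq 2$ be integers. If $G$ has an $(a,s^{2\ell})$-fan, then it has an $(a+2,s)$-fan.
\end{lemma}

\begin{proof}
Let $x$ and $y$ be the first and the last vertex of the base of the given fan. As $s^{2\ell}-2\geq s^{2\ell-1}$, some interval $I$ with $x<I<y$ is the union of $s^{2\ell-1}$ blocks. We repeat the following step, which maintains $x<I<y$. Cut $I$ into $s$ intervals, called \emph{pieces}, each made of the same number of blocks.
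\begin{enumerate}
\item[(a)] If $x$ has no neighbor in some piece $J$, replace $I$ with $J$ and move $x$ to its last neighbor on $P$ before $J$.
\item[(b)] Otherwise, if $y$ has no neighbor in some piece $J$, replace $I$ with $J$ and move $y$ to its first neighbor on $P$ after $J$.
\item[(c)] Otherwise, stop.
\end{enumerate}

In case (a), the successor of $x$ on $P$ is a neighbor of $x$, so it is not in $J$ and thus precedes $J$. Hence the new position $x'$ exists, and $x<x'<J$. Moreover $x$ has no neighbor after $x'$ up to the end of $J$, which is where all positions later than $x'$ will lie. So the successive positions of $x$ form an induced path, and (a) occurs at most $\ell-1$ times. By symmetry the same holds for (b). We therefore reach (c) within $2\ell-1$ steps, and $I$ starts with enough blocks to be cut that many times.

When we stop, every piece contains a neighbor of $x$ and a neighbor of $y$. It also contains a block, hence a neighbor of each of the $a$ hubs. These hubs are distinct from $x$ and $y$, which lie in the original base. So the pieces are the blocks of an $(a+2,s)$-fan.
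\end{proof}

Starting from a $(0,s^{(2\ell)^r})$-fan and applying the lemma $r$ times, we get the following.

\begin{corollary}\label{cor:fan}
Let $r\geq 1$ and $s\geq 2$ be integers. If $n\geq s^{(2\ell)^r}$, then $G$ has a $(2r,s)$-fan.
\end{corollary}

\subsection{From fans to subdivisions}

\thmtopo*

\begin{proof}
Let $s=2^{2^r}\geq 2^{2r}\geq\binom{2r}{2}$. In a $(2r,s)$-fan we can give each pair of hubs its own block and join the pair by a path through this block, which yields a subdivision of $K_{2r}$. So $G$ has no such fan, and Corollary~\ref{cor:fan} gives $n<s^{(2\ell)^r}$, that is, $\log n<(4\ell)^r$.
\end{proof}

\thmmain*

\begin{proof}
Take a graph $H\notin\mathcal{G}$ and an integer $r\geq 1$ with $2r\geq |H|$. No graph $G\in\mathcal{G}$ contains a subdivision of $K_{2r}$. If $G$ has a path of order $n\geq 2$, then $\ell\geq 2$, and Theorem~\ref{th:topo} gives $\log n\leq(4\ell)^r\leq\ell^{3r}$. The case $n=1$ is trivial, so $d=\frac{1}{3r}$ works.
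\end{proof}

\section{Induced paths in graphs excluding a clique minor}\label{sec:minor}

We now prove Theorem~\ref{th:tight}. Graphs of treewidth at most $k$ have no $K_{k+2}$ minor, so it is enough to prove the lower-bounds for excluded minors and the upper-bounds for treewidth.

\subsection{Lower-bounds}

\begin{lemma}\label{lem:lower}
Let $r\geq 1$, let $G$ be a graph with a path of order $n$, and let $\ell=\lip(G)$.
\begin{enumerate}
\item If $G$ has no $K_{2r+2}$ minor, then $n<(2r+1)^{(2\ell)^r}$.
\item If $G$ has no $K_{2r+3}$ minor, then $n<(2r+\ell)^{(2\ell)^r}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $G$ has a $(2r,\,2r-1+m)$-fan. Contract each of the first $2r-1$ blocks into a different hub, so that the hubs become a clique. Contract each of the last $m$ blocks into a single vertex, and let $B$ be the graph induced by these $m$ vertices. Every hub is adjacent to all of $B$, so a $K_j$ minor of $B$ gives a $K_{2r+j}$ minor of $G$.

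If $m=2$, then $B=K_2$. If $m=\ell+1$, consider the subgraph of $G$ induced by the last $m$ blocks, and in it a shortest path from the first of these blocks to the last. This path is induced, so it misses one of the $\ell+1$ blocks. It therefore uses an edge between two non-consecutive blocks. Thus $B$ has a cycle, hence a $K_3$ minor. Both items now follow from Corollary~\ref{cor:fan}.
\end{proof}

The first item gives $\ell=\Omega((\log n)^{1/r})$. In the second, either $\ell>\log n$ or $\log n<(2\ell)^r\log(2r+\log n)$, and in both cases $\ell=\Omega((\log n/\log\log n)^{1/r})$.

\subsection{Upper-bounds}

The construction below follows the examples of~\cite{AV,ELM}. We give the details because we need both parities of the treewidth.

\begin{lemma}\label{lem:upper}
Let $q\geq 1$ be an integer and let $H$ be a graph with a Hamiltonian path. There is a graph $F$ with a Hamiltonian path such that
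\[
|F|\geq(|H|+1)^q,\qquad \tw(F)\leq\tw(H)+2,\qquad \lip(F)\leq\lip(H)+2q+1.
\]
\end{lemma}

\begin{proof}
Let $F_0=P_0$ be a single edge. Given $F_i$ and its Hamiltonian path $P_i$, we build $F_{i+1}$ by adding, for each edge $uv$ of $P_i$, a new copy of $H$ whose vertices are all adjacent to $u$ and $v$. Rerouting each such edge through its copy gives a Hamiltonian path $P_{i+1}$ of $F_{i+1}$. We set $F=F_q$.

The path $P_i$ has $(|H|+1)^i$ edges, which gives the first inequality. For the second, take an optimal tree decomposition of the copy added for $uv$, put $u$ and $v$ in all its bags, and attach it to a bag of $F_i$ that contains $u$ and $v$.

For the third, let $Q$ be an induced path of $F_{i+1}$. Suppose that an internal vertex $w$ of $Q$ lies in a new copy $C$, added for the edge $uv$. If $Q$ contained $u$, then $u$ would be one of the two neighbors of $w$ on $Q$. The other would lie in $V(C)\cup\{v\}$ and so be adjacent to $u$, which is impossible. Likewise $Q$ avoids $v$, so $Q$ is contained in $C$. Hence either $Q$ lies in a copy of $H$, or all its internal vertices lie in $F_i$. This shows that $\lip(F_{i+1})\leq\max(\lip(H),\lip(F_i)+2)$, and we conclude using $\lip(F_0)=2\leq\lip(H)+1$.
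\end{proof}

Apply Lemma~\ref{lem:upper} $r$ times, starting from a path of order $p$. The resulting graph has a path of order $(p+1)^{q^r}$, and its induced paths have order at most $p+r(2q+1)$. Its treewidth is at most $2r$ if $p=1$, and at most $2r+1$ in any case. For the first item of Theorem~\ref{th:tight} we take $p=1$ and $q=\lceil(\log n)^{1/r}\rceil$. For the second we take $p=q=\lceil(2r\log n/\log\log n)^{1/r}\rceil$, so that $\log q\geq\frac{1}{2r}\log\log n$ when $n$ is large. In both cases $(p+1)^{q^r}\geq n$ for large $n$, and induced paths have order $O(q)$. This completes the proof of Theorem~\ref{th:tight}.

\section{Open problems}\label{sec:open}

The table summarizes our bounds on the largest function satisfying $(\star)$, up to factors that depend on $r\geq 1$. The upper-bound in the last row comes from graphs of treewidth at most $2r$.

\begin{center}
\begin{tabular}{lll}
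class & lower-bound & upper-bound\\
\hline
$\tw\leq 2r$, or no $K_{2r+2}$ minor & $(\log n)^{1/r}$ & $(\log n)^{1/r}$\\[0.5em]
$\tw\leq 2r+1$, or no $K_{2r+3}$ minor & $\big(\frac{\log n}{\log\log n}\big)^{1/r}$ & $\big(\frac{\log n}{\log\log n}\big)^{1/r}$\\[0.5em]
no subdivision of $K_{2r+2}$ & $(\log n)^{1/(r+1)}$ & $(\log n)^{1/r}$
\end{tabular}
\end{center}

For excluded subdivisions of $K_t$, the best exponent is thus $(2+o(1))/t$, but we do not know its exact value. The difficulty is that a block can serve as a branch set of a minor, while it need not contain a branch vertex of a subdivision. It would also be interesting to know whether Lemma~\ref{lem:key} can be adapted to all the ordered star forests of~\cite{DER2}, with an exponent $\Omega(1/t)$ for $t$ stars.

\end{document}
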